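# Unavoidable Entropy Remnants of a Relativistic Photon-Electron System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement left by the passage of a Dirac electron through a quantized plane wave pulse is analysed without perturbation theory and without the dipole approximation. The pulse may contain finitely or infinitely many co-propagating modes, with arbitrary polarizations and switching. It is proved that the entropy of the light strictly increases, and that the final state is entangled, for every normalizable electron wave packet and every photon state of finite mean photon number and finite entropy. In the dipole approximation, by contrast, a smooth switching can remove the remnant completely. For high photon excitations the limiting remnant is determined, together with a sharp lower bound that depends on the light only through the probability distribution of its fluence. For bright squeezed vacuum this bound grows logarithmically with the pulse energy.

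**Keywords:** Entanglement, Quantized Volkov states, Wave packets, Bright squeezed vacuum.

**PACS:** 03.65.Ud, 03.65.Pm, 42.50.Hz, 42.50.Dv

## 1. Introduction

Replying to Einstein *et al* (1935), Schrödinger (1935) stressed that two systems which have interacted need not regain states of their own when they separate. For particles of different kinds this has been studied in the wave packet dynamics of breakup processes (Fedorov *et al* 2004), and entanglement between free electrons and photons has lately been reported in experiments (Henke *et al* 2025). One may ask whether such entanglement is a necessary consequence of the interaction, or whether a sufficiently careful switching can undo it.

For a free electron in a plane wave the question can be treated exactly. The states of Volkov (1935) were extended to a quantized mode by Bersons (1969), and further by Bagrov *et al* (1973), Bergou and Varró (1981) and Guo and Åberg (1988). Varró (2008) constructed entangled wave packets from dressed states. In a subsequent paper (Varró 2010, henceforth V) he treated a Gaussian Schrödinger packet and one circularly polarized mode in a high number state, in dipole approximation. From a cycle-averaged density operator he found 'entropy remnants' for two particular envelopes. He concluded that such remnants exist in general and depend strongly on the switching, and he proposed a relativistic extension.

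Later work has enlarged the class of fields and states. Even Tzur and Cohen (2024) and Hack *et al* (2026a, 2026b) obtained the broadening of non-relativistic packets by quantum light, the latter for many modes and for a continuum. Skoromnik *et al* (2013) and Qu (2026) used exact single-mode Dirac solutions to study collapses and revivals and Compton scattering, respectively. Averages over classical field amplitudes describe the spectra driven by bright quantum light (Khalaf and Kaminer 2023, Qu 2026). Ponderomotive fluctuations have been identified as a source of dephasing in photoelectron interference (Khurelbaatar *et al* 2026). To our knowledge, none of these works decides whether the remnant can vanish, or how small the switching can make it. We answer the first question in full within the plane wave model, and the second at high excitations.

In Section 2 we derive the scattering operator. In Section 3 we prove that the remnant never vanishes, and show that this fails in the dipole approximation. In Section 4 we determine the remnant at high excitations and its minimum over the switching. Section 5 contains a summary.

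## 2. Solution of the scattering problem of a Dirac electron in a quantized plane wave pulse

We put $\hbar=c=1$ and consider modes propagating along $z$. Let $\varphi=\omega(t-z)$, where $\omega$ is a reference frequency. The quadratures of the modes are collected in $R$, with

$$[\xi\cdot R,\ \xi'\cdot R]=i\,\xi\cdot\Omega\xi',\qquad \Omega^T=-\Omega,\qquad \Omega^2=-1 .$$

Here $\xi,\xi'$ belong to a real separable Hilbert space $E$, of finite or infinite dimension. In the interaction picture the two components of the vector potential are

$$eA_j(\varphi)=m\,u_j(\varphi)\cdot R\qquad(j=1,2).\tag{1}$$

The vectors $u_j(\varphi)\in E$ contain the frequencies, the polarizations and the switching. We regard $u=(u_1,u_2)$ as a map $\mathbb R^2\to E$ and write $|u|^2=|u_1|^2+|u_2|^2$. Throughout, *$u$ is piecewise continuous and bounded, and $0<\int|u|\,d\varphi<\infty$.* For infinitely many modes the finiteness of $|u|$ is an ultraviolet cutoff.

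The Dirac equation reads

$$i\partial_t\Psi=(-i\alpha_z\partial_z+\mathcal D)\Psi,\qquad \mathcal D=\vec\alpha_\perp\cdot(\vec p_\perp+e\vec A)+\beta m .$$

We set $\Psi=e^{-ip\cdot x}\psi(\varphi)$ with $p$ on the mass shell, and $\psi_\pm=\frac12(1\pm\alpha_z)\psi$. Since $\mathcal D$ anticommutes with $\alpha_z$,

$$(p^0-p_z)\psi_+=\mathcal D\psi_-,\qquad (p^0+p_z)\psi_-+2i\omega\psi_-'=\mathcal D\psi_+ .$$

Moreover $\mathcal D^2=m^2+(\vec p_\perp+e\vec A)^2+ie^2\Sigma_z[A_1,A_2]$. The two components of $\psi_-$, labelled by $\Sigma_z=\sigma=\pm1$, therefore satisfy

$$i\psi_-'=\left(V-\tfrac12\sigma s\Gamma\right)\psi_-,\qquad V(\varphi)=\tfrac s2\,|u^TR|^2+y\cdot u^TR,\tag{2}$$

where

$$s=\frac{m^2}{k\cdot p},\qquad y=\frac{m\vec p_\perp}{k\cdot p},\qquad k\cdot p=\omega(p^0-p_z),\qquad \Gamma(\varphi)=u_1\cdot\Omega u_2 .\tag{3}$$

The variables $s>0$ and $y\in\mathbb R^2$ are coordinates on the mass shell. The Dirac norm on a plane $\varphi=\text{const}$ is that of $\psi_-$. Equation (2) is the light-front form of the quantized Volkov problem treated in the works quoted above. The non-relativistic dipole model gives the same $V$ with $y=\vec p_\perp/\omega$, but with $s$ *frozen* at $s_0=m/\omega$.

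Let $U(\varphi)$ be the propagator of $V$ starting at $\varphi=-\infty$. The Heisenberg equation $R'=\Omega u(su^TR+y)$ gives

$$U^\dagger RU=MR+Zy,\qquad M'=s\,\Omega uu^TM,\qquad Z'=s\,\Omega uu^TZ+\Omega u,\tag{4}$$

with $M=1$ and $Z=0$ initially. The iteration series converge uniformly in $\varphi$ for all complex $s$, that for $M-1$ in trace norm. Thus $M$ and $Z$ are entire in $s$, $M$ is invertible, and $M\Omega M^T=\Omega$. The trace class property ensures that Eq. (4) is unitarily implemented in Fock space for infinitely many modes too (Shale 1962). We denote the values at $\varphi=+\infty$ by $U_{s,y}$, $M(s)$ and $Z(s)$. The scattering conserves $s,y,\sigma$ and acts on the light by $U_{s,y}$, up to a spin-dependent phase.

Initially the electron is in an arbitrary normalized packet $g_\sigma(s,y)$, and the light is in a state $\rho$. With the probability density $Q=\sum_\sigma|g_\sigma|^2$, the final photon state and the *entropy remnant* are

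$$\bar\rho=\int Q(s,y)\,U_{s,y}\rho\,U_{s,y}^\dagger\,ds\,d^2y,\qquad \Delta S=S(\bar\rho)-S(\rho),\tag{5}$$

where $S$ is the von Neumann entropy. For pure $\rho$, $\Delta S$ is the final entropy of either subsystem, as in V.

Our main example is the mode of V, with the vector potential $af(\varphi)(\vec\varepsilon Ae^{-i\varphi}+\text{h.c.})$, where $\vec\varepsilon=(1,i)/\sqrt2$ and $f$ is a real envelope. With $\kappa=ea/m$ and $N=A^\dagger A$,

$$V=s\kappa^2f^2\left(N+\tfrac12\right)+\frac{\kappa f}{\sqrt2}\left[(y_1+iy_2)Ae^{-i\varphi}+\text{h.c.}\right].$$

Put $F(\varphi)=\int_{-\infty}^\varphi f^2$ and $F=F(\infty)$. Transforming away the first term leaves a driven oscillator. Up to a phase we obtain

$$U_{s,y}=e^{-is\kappa^2FN}\,D\!\left[-\frac{i\kappa}{\sqrt2}(y_1-iy_2)\,G(s)\right],\qquad G(s)=\int f(\varphi)\,e^{i\varphi+is\kappa^2F(\varphi)}\,d\varphi,\tag{6}$$

where $D$ is the displacement operator.

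## 3. Entangled photon-electron states for arbitrary photon excitations and arbitrary switching

Our first result is the following.

**(A)** *Let $\rho$ have finite mean photon number and finite entropy. For every electron wave packet and every pulse $u$, the remnant $\Delta S$ is strictly positive and the final joint state is entangled.*

The assertion on entanglement follows from $\Delta S>0$. The joint entropy stays equal to $S(\rho)$, whereas a separable state obeys $\rho_{\rm joint}\le 1\otimes\bar\rho$, and hence $S(\rho_{\rm joint})\ge S(\bar\rho)$. A related criterion for the pure dephasing of a qubit is due to Roszak and Cywiński (2015). To prove $\Delta S>0$, we suppose the contrary and deduce $u=0$ in four steps.

*First step: the moments of the field.* By strict concavity of the entropy, $\Delta S\geq0$, and equality forces $U_{s,y}\rho U_{s,y}^\dagger=\bar\rho$ on a set of $(s,y)$ of positive Lebesgue measure. Let $\bar r$ and $C$ be the mean and the symmetrized covariance of $R$ in $\rho$. The operator $C$ is bounded because the mean photon number is finite. Its inverse is then bounded by the uncertainty relation.

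According to Eq. (4), both $M(s)\bar r+Z(s)y$ and $M(s)CM(s)^T$ are constant on the set just mentioned. By Fubini's theorem, for a set of $s$ of positive measure the corresponding $y$ fill a positive area. For these $s$ we must have $Z(s)=0$. Analyticity and $M(0)=1$ now give

$$Z(s)=0,\qquad M(s)CM(s)^T=C\qquad\text{for all complex }s.\tag{7}$$

*Second step: a change of quadratures.* For real $s$ the operator $O=C^{-1/2}M(s)C^{1/2}$ is orthogonal, by Eq. (7). It preserves, and therefore commutes with, the invertible antisymmetric operator $K=C^{-1/2}\Omega C^{-1/2}$. Put $J=K|K|^{-1}$ and $Y=C^{1/2}|K|^{1/2}$. Then

$$J^T=-J,\qquad J^2=-1,\qquad Y^{-1}\Omega (Y^T)^{-1}=J,\qquad Y^{-1}M(s)Y=O,$$

and $O$ commutes with $J$. The differential equations (4) keep their form under

$$(\Omega,u,M,Z)\to(J,\ Y^Tu,\ Y^{-1}MY,\ Y^{-1}Z).$$

We make this replacement, retaining the old symbols and defining $\Gamma$ by Eq. (3) in the new variables. We may thus assume that $Z(s)=0$ and $M(s)\Omega=\Omega M(s)$ for all $s$.

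*Third step: the field is circularly polarized at each instant.* We show that

$$\Omega u_2(\varphi)=\pm u_1(\varphi)\qquad\text{for almost every }\varphi.\tag{8}$$

The argument adapts to arbitrary dimension de Branges' estimate of the exponential type of a $2\times2$ canonical system (see Romanov 2014).

For an operator $X$ on the complexification of $E$, let $\mathcal N(X)=\sup_{k\ge0}\|\wedge^kX\|$, where $\wedge^k$ is the exterior power. This quantity is submultiplicative, and it is finite if $X-1$ has finite rank. Let $\ell(B)$ be the trace of the positive part of $(B+B^\dagger)/2$. It is subadditive and at most the trace norm $\|B\|_1$. The Hermitian part of the generator induced by $B$ on any exterior power is at most $\ell(B)$. Consequently the propagator of $X'=BX$ over any interval obeys

$$\mathcal N(X)\le\exp\int\ell(B)\,d\varphi .\tag{9}$$

Let $d(s)$ be the Fredholm determinant of the restriction of $M(s)$ to the subspace $\Omega=i$. It is entire and has no zeros. Being a limit of principal minors of $M(s)$, it satisfies

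$$|d(s)|\le\mathcal N(M(s))\le \exp\left(|s|\int|u|^2\,d\varphi\right).$$

By Hadamard's theorem, $d(s)=e^{sd'(0)}$. Now $M'(0)=\Omega H$, where the prime here refers to $s$ and $H=\int uu^Td\varphi$ is real, symmetric and commutes with $\Omega$. The traces of $H$ on the complex conjugate subspaces $\Omega=\pm i$ are equal. Hence

$$d(s)=\exp\left(\frac{is}2\int|u|^2\,d\varphi\right).\tag{10}$$

Take $s=-i\lambda$ with $\lambda>0$, so that $dM/d\varphi=\lambda BM$ with $B=-i\Omega uu^T$. The non-zero eigenvalues of $B$ are those of the $2\times2$ matrix $-iu^T\Omega u$, namely $\pm\Gamma$.

Fix $\delta>0$ and a point $\varphi_0$. We bring the finite-rank operator $B(\varphi_0)$ to triangular form and rescale the basis to make its off-diagonal part small. This gives an invertible $T$, with $T-1$ of finite rank, such that $\ell(TB(\varphi_0)T^{-1})\le|\Gamma(\varphi_0)|+\delta$. By continuity, $\ell(TBT^{-1})\le|\Gamma|+2\delta$ near $\varphi_0$, with one-sided neighbourhoods at jumps of $u$.

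Finitely many such neighbourhoods cover $[-L,L]$. We apply Eq. (9) to the conjugated equation on each piece of a subordinate partition, and use $\ell(B)\le|u|^2$ outside $[-L,L]$. The factors $\mathcal N(T^{\pm1})$ do not depend on $\lambda$, so that

$$\ln\mathcal N(M(-i\lambda))\le\text{const}+\lambda\left[\int|\Gamma|\,d\varphi+4L\delta+\int_{|\varphi|>L}|u|^2d\varphi\right].$$

We compare this with Eq. (10) and let $\lambda\to\infty$, then $\delta\to0$, then $L\to\infty$. The result is

$$\int\tfrac12\left(|u_1|^2+|u_2|^2\right)d\varphi\le\int|u_1\cdot\Omega u_2|\,d\varphi .$$

The opposite inequality holds pointwise. Equality therefore holds almost everywhere, and this is Eq. (8).

*Fourth step: the displacement cannot vanish identically.* Fix $y\in\mathbb R^2$ and put $\zeta(\varphi,s)=Z(\varphi,s)y$ and $w=u^T\zeta$. From Eq. (4),

$$\frac{d}{d\varphi}\left(\zeta^\dagger\Omega\zeta\right)=2i\left[\operatorname{Im}(y\cdot w)-|w|^2\operatorname{Im}s\right].$$

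Since $\zeta$ vanishes at both ends, the entire function $j(s)=\int y\cdot w\,d\varphi$ satisfies

$$\operatorname{Im}j(s)=\operatorname{Im}s\int|w|^2\,d\varphi .\tag{11}$$

An entire function that is real on the real axis and has non-negative imaginary part above it is linear, by the Herglotz representation. Write $j(s)=j_0+j_1s$. Equation (11) and continuity give $\int|w|^2d\varphi=j_1$ for all $s$. By Liouville's theorem, the $L^2$-valued entire function $w$ is then independent of $s$. So is $j$, whence $j_1=0$ and $w=0$.

At $s=0$ we have $\zeta=\Omega\xi$ with $\xi(\varphi)=\int_{-\infty}^\varphi uy\,d\varphi'$. Thus $w=0$ means $u^T\Omega\xi=0$, and by Eq. (8) also $u^T\xi=0$. It follows that

$$\frac{d|\xi|^2}{d\varphi}=2(uy)\cdot\xi=0 ,$$

so $\xi=0$ and $uy=0$ almost everywhere. As $y$ was arbitrary, $u=0$. This contradiction proves (A).

The dependence of $s$ on the momentum is essential. In the dipole model $s=s_0$. The first step then shows that $\Delta S=0$ requires $Z(s_0)=0$. Conversely, this condition makes $U_{s_0,y}$ independent of $y$ up to a phase. For the mode (6) the condition is $G(s_0)=0$.

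To satisfy it, use $\theta=\varphi+s_0\kappa^2F(\varphi)$ as the variable, and define $f$ as the smaller root of

$$\frac{f}{1+s_0\kappa^2f^2}=b\,\sin^2\frac{\theta}{2n_c}\qquad(0\le\theta\le2\pi n_c),\tag{12}$$

with $f=0$ elsewhere. Here $b>0$ is small enough for a real root to exist, and $n_c\ge2$ is an integer. The phase $\varphi$ is recovered from $d\varphi=d\theta/(1+s_0\kappa^2f^2)$. Then

$$G(s_0)=b\int_0^{2\pi n_c}\sin^2(\theta/2n_c)\,e^{i\theta}\,d\theta=0 .$$

This continuously differentiable switching leaves no remnant in the dipole model, for any state. The general occurrence of remnants suggested in V is thus a theorem for the Dirac electron, although it has exceptions in the dipole approximation.

For the mode (6) a quantitative form of (A) is also available. Let $\rho$ be pure, and let $y$, at given $s$, be an isotropic Gaussian with variance $v$ in each component. The average over $y$ adds Gaussian noise of $\nu(s)=\kappa^2v|G(s)|^2$ photons. Coherent inputs minimize the output entropy of this channel (Giovannetti *et al* 2014). By concavity,

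$$\Delta S\ge\int Q\,\left[(\nu+1)\ln(\nu+1)-\nu\ln\nu\right]ds\,d^2y .\tag{13}$$

## 4. Entropy remnants at high photon excitations and their minimum over the switching

We now take finitely many modes and pure photon states $\psi_\epsilon$ containing of order $\epsilon^{-2}$ photons. The intensity is kept fixed by setting $u=\epsilon u_0$ and letting $\epsilon\to0$. With $\hat r=\epsilon R$, we assume that

$$\langle\psi_\epsilon|e^{i\xi\cdot\hat r}|\psi_\epsilon\rangle\to\int e^{i\xi\cdot r}P(dr)\tag{14}$$

for every $\xi$, where $P$ is a probability measure. This is the usual quasi-classical limit (Correggi *et al* 2023). Each $r$ defines a classical potential $u_0^Tr$, in units of $m/e$, and the two integrals

$$\Phi(r)=\frac12\int|u_0^Tr|^2d\varphi,\qquad W(r)=\int u_0^Tr\,d\varphi .\tag{15}$$

They determine the longitudinal and the transverse displacement of a slow electron. For a narrow-band pulse $\Phi$ is proportional to the fluence, and we shall call it so. On $L^2(P)$ we introduce the density operator

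$$\tau=\int Q\,|e_{s,y}\rangle\langle e_{s,y}|\,ds\,d^2y,\qquad e_{s,y}(r)=e^{-is\Phi(r)-iy\cdot W(r)} .\tag{16}$$

**(B)** *For every packet, $\liminf\Delta S\ge S(\tau)$. Suppose also that $s$ is bounded on the support of $Q$, that $\sqrt Q\in H^1(\mathbb R^3)$, that $\int|y|^4Q<\infty$, and that $\epsilon^2\|N\psi_\epsilon\|$ is bounded, $N$ being the total photon number. Then $\Delta S\to S(\tau)$.*

For the proof, write $\mathrm{Op}(c)=\int\hat c(\xi)e^{i\xi\cdot\hat r}d\xi$ for the Weyl operator of a Schwartz function $c(r)=\int\hat c(\xi)e^{i\xi\cdot r}d\xi$. By Eq. (14), its expectation value tends to $\int c\,dP$. The Weyl calculus gives $\mathrm{Op}(c)\mathrm{Op}(c')=\mathrm{Op}(cc')+O(\epsilon^2)$ in norm (Zworski 2012, chapter 4).

The operator $V$ has the quadratic symbol $V_{\rm cl}=\frac s2|u_0^Tr|^2+y\cdot u_0^Tr$. Choose a smooth cutoff $0\le\chi(r)\le1$ of compact support, and put $c_\varphi=\chi\exp(-i\int_{-\infty}^\varphi V_{\rm cl})$. These functions form a bounded set of Schwartz functions. The product expansion terminates for a quadratic factor, and yields

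$$\|V\,\mathrm{Op}(c_\varphi)-\mathrm{Op}(V_{\rm cl}c_\varphi)\|\le\text{const}\cdot\epsilon^2\left(|u_0|+|u_0|^2\right).$$

Integrating the derivative of $U^\dagger\mathrm{Op}(c_\varphi)$, we find

$$U_{s,y}\mathrm{Op}(\chi)=\mathrm{Op}(\chi e_{s,y})+O(\epsilon^2).$$

Furthermore, $\|(1-\mathrm{Op}(\chi))\psi_\epsilon\|^2\to\int(1-\chi)^2dP$. Letting first $\epsilon\to0$ and then $\chi\to1$, we obtain

$$\langle U_{s',y'}\psi_\epsilon|U_{s,y}\psi_\epsilon\rangle\to\langle e_{s',y'}|e_{s,y}\rangle .\tag{17}$$

Multiply both sides by $[Q(s,y)Q(s',y')]^{1/2}$. They become the kernels of density operators $\varrho_\epsilon$ and $\varrho_0$ on $L^2(\mathbb R^3)$, with the same non-zero eigenvalues as $\bar\rho$ and $\tau$, respectively. Dominated convergence gives $\varrho_\epsilon\to\varrho_0$ in Hilbert–Schmidt norm. Since all traces equal one, the convergence also holds in trace norm. Lower semicontinuity of the entropy (Wehrl 1978) proves the first assertion.

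For the second, Duhamel's formula gives

$$\|\partial U_{s,y}\psi_\epsilon\|\le\int\|U^\dagger(\partial V)U\psi_\epsilon\|\,d\varphi$$

for any derivative $\partial$ with respect to $s$ or $y$. By Eq. (4) the operator on the right is at most quadratic in $\hat r$ and $y$, with coefficients bounded by a constant times $|u_0|+|u_0|^2$. The integral is therefore at most $\text{const}\cdot(1+|y|^2)$, uniformly in $\epsilon$. It follows that $\mathrm{Tr}\,\varrho_\epsilon(-\nabla^2+s^2+|y|^2)$ is bounded. The entropy is continuous on states of bounded oscillator energy (Wehrl 1978), which completes the proof of (B).

For the mode (6) with mean photon number $n=\epsilon^{-2}$, let $\mu_0=\kappa\sqrt{2n}$ be the intensity parameter and $\mathcal I=|r|^2/2$ the relative intensity. Then

$$\Phi=\tfrac12\mu_0^2F\,\mathcal I,\qquad |W|=\mu_0|G(0)|\sqrt{\mathcal I} .\tag{18}$$

For a number state, $\mathcal I=1$ and the direction $\vartheta$ of $W$ is uniformly distributed. Let $y$ be an isotropic Gaussian with variance $v$ in each component. Its mean only conjugates $\tau$ by a unitary factor. The remaining kernel is

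$$e^{-q[1-\cos(\vartheta-\vartheta')]},\qquad q=v\mu_0^2|G(0)|^2,$$

with eigenvalues $e^{-q}I_k(q)$. For a packet of width $w_0$ one has $v=1/(2\omega^2w_0^2)$. This recovers the distribution of V for zero drift momentum, with $|G(0)|$ in the role of the interaction function. No cycle average is needed, and the true limiting entropy is independent of the mean drift.

We turn to the part of the remnant that no switching can remove. For a probability density $Q_1(s)$, let $S_0[Q_1]$ be the entropy of

$$\tau_0=\int Q_1(s)\,|e^{-is\Phi}\rangle\langle e^{-is\Phi}|\,ds .$$

It depends on the light only through the distribution of $\Phi$. We write $Q(s,y)=Q_2(y)Q(s|y)$ and denote differential entropies by $h$.

**(C)** *For every packet and every pulse,*

$$S(\tau)\ \ge\ S_{\min}\equiv\int Q_2(y)\,S_0[Q(\cdot|y)]\,d^2y .\tag{19}$$

*The bound is positive if and only if $\Phi$ is not almost surely constant. It is attained if $s$ and $y$ are independent and $W=0$. If $Q_1$ and the density $\varpi$ of $\Phi$ belong to $L^\eta$ for some $\eta>1$, then*

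$$S_0[Q_1]\ \ge\ h(Q_1)+h(\varpi)-\ln2\pi .\tag{20}$$

*If, in addition, both have finite variance and $\sqrt{Q_1}\in H^1(\mathbb R)$, the two sides of Eq. (20) differ by $o(1)$ when $\Phi$ is replaced by $L\Phi$ and $L\to\infty$.*

Indeed, at fixed $y$ the factor $e^{-iy\cdot W}$ is a unitary operator on $L^2(P)$. Thus $\tau$ is an average over $y$ of unitary transforms of the operators $\tau_0$ belonging to $Q(\cdot|y)$. Concavity gives Eq. (19). In the stated case of equality, $\tau=\tau_0$.

The operator $\tau_0$ is pure exactly when the characteristic function of $\Phi$ has modulus one at almost all differences $s-s'$ of points drawn from $Q_1$. For non-constant $\Phi$, modulus one occurs only on a countable set. This proves the assertion on positivity.

The non-zero eigenvalues of $\tau_0$ are the squared singular values of the kernel $\sqrt{Q_1(s)}\,e^{-is\Phi}\sqrt{\varpi(\Phi)}$. The Kato–Seiler–Simon inequality (Simon 2005, theorem 4.1) states that

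$$\|f_1(x)f_2(-i\partial_x)\|_{2\eta}^{2\eta}\le\frac1{2\pi}\int|f_1|^{2\eta}\int|f_2|^{2\eta}\qquad(\eta\ge1),$$

with the Schatten norm on the left. It gives

$$\mathrm{Tr}\,\tau_0^\eta\le(2\pi)^{\eta-1}\int Q_1^\eta\int\varpi^\eta .$$

Since $S_0\ge(1-\eta)^{-1}\ln\mathrm{Tr}\,\tau_0^\eta$, the limit $\eta\downarrow1$ yields Eq. (20).

For the last assertion we use the operator on $L^2(\mathbb R)$ that is isospectral to $\tau_0$, namely the mixture of the packets $\sqrt{Q_1}\,e^{-isL\Phi}$. Its entropy is at most the differential entropy of its Husimi density, less $\ln2\pi$ (Wehrl 1978). This differential entropy is in turn at most the sum of the entropies of the two marginals.

Choose coherent states of width $L^{-1/2}$ in $s$. The marginals are then the distributions of $s+\xi_1$ and $-L(\Phi+\xi_2)$, where the independent noises $\xi_{1,2}$ have mean zero and variances $O(1/L)$. Differential entropy is upper semicontinuous under weak convergence with converging second moments. Therefore

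$$S_0\le h(Q_1)+h(\varpi)+\ln L-\ln2\pi+o(1),$$

and (C) is proved.

For the mode (6), Eq. (18) shows that $S_{\min}$ depends on the envelope only through $F$. The envelopes proportional to $\sin^2(\varphi/2n_c)$ on $[0,2\pi n_c]$, with integer $n_c\ge2$, have $G(0)=0$ and realize every value of $F$. Hence, for independent $s$ and $y$, *$S_{\min}$ is the exact minimum of the limiting remnant over all switchings with given $F$.* It vanishes for number states and coherent states, whose relative intensity fluctuations disappear in the limit.

For bright squeezed vacuum, $\mathcal I$ is the square of a standard normal variable, and $h(\mathcal I)=\frac12(1+\ln\pi-\gamma)$, where $\gamma$ is Euler's constant. For independent $s$ and $y$, every switching therefore leaves

$$S(\tau)\ \ge\ \ln\frac{\mu_0^2F}{4\pi}+h(Q_1)+\frac{1+\ln\pi-\gamma}{2},\tag{21}$$

and the envelopes just mentioned attain this asymptotically for large $\mu_0^2F$.

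As an estimate, consider a slow packet of width $w_0$. Then $s\approx(m+p_z)/\omega$ is nearly Gaussian, with standard deviation $\delta s=1/(\sqrt2\,\omega w_0)$. The right-hand side of Eq. (21) becomes approximately $\ln(\mu_0^2F\,\delta s/2)+0.36$. Take the width and duration used in V, $1/(\omega w_0)=2\times10^3$ and 21 cycles, with a $\sin^2$ envelope, so that $F\approx49.5$. For $\mu_0=10^{-2}$, corresponding to an optical intensity of order $10^{14}\ \mathrm{W/cm^2}$, the bound is about $1.6$. The dipole approximation gives a limiting remnant of zero for this same pulse, even though the typical oscillation velocity is only one per cent of $c$.

## 5. Summary

We have proved that a Dirac electron cannot pass through a quantized plane wave pulse without increasing the entropy of the light and becoming entangled with it. This holds for any number of co-propagating modes, any polarizations, any integrable switching and any normalizable packet. The photon state may be pure or mixed, provided its mean photon number and entropy are finite. The reason is that a packet contains a continuum of values of $k\cdot p$, and no pulse can cancel the interaction for all of them. The dipole approximation retains a single value, for which cancellation is possible.

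At high excitations we have obtained the limiting remnant for general photon statistics, which contains the zero-drift formula of V as a special case. Whenever the fluence fluctuates, the remnant has a positive lower bound that no switching can reduce. This bound is attained, and we have determined its asymptotic form for large pulse energies.

These results concern the one-electron plane wave model, which omits emission into other directions and pair creation. Statement (A) gives no uniform lower bound at finite photon number. Statements (B) and (C) have been derived for pure states of finitely many modes.
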